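\documentclass{article}
\usepackage{amsthm, amssymb, amsmath}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\sgn}{sgn}
\begin{document}
\title{Asymptotic Stability of Trapped Solitons\\ without Propagator Estimates}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Abstract}
We give a short proof of the theorem of Gang and Sigal on the asymptotic
stability, under even perturbations, of trapped solitons of the
one-dimensional nonlinear Schr\"odinger equation with an even potential. It
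rests on one virial identity and one compactness argument, and it needs neither
weights on the initial condition nor a restriction on the degree of the
nonlinearity.

\section{Introduction}
This paper concerns the long-time behavior of solutions of
\begin{equation}\label{NLS}
i\psi_t=-\psi_{xx}+V_h\psi-f(|\psi|^2)\psi,\qquad x\in\R,
\end{equation}
where $V_h(x)=V(hx)$, the potential $V$ is smooth and decays at infinity, and
$h>0$ is small. For suitable $f$, a non-degenerate minimum of $V$ carries a
family of solutions $e^{i\lambda t+i\gamma}\phi_h^\lambda(x)$ with positive,
exponentially decaying profiles. These are the \textit{trapped solitons}.

Gang and Sigal \cite{GS} proved that, for even $V$ and under spectral conditions
on the linearized equation, an even solution which starts close to a trapped
soliton converges locally, modulo a phase, to a soliton of the same family. Our
purpose is to give a simpler proof of this theorem. We show that
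$$\psi(t)=e^{i\theta(t)}\big(\phi_h^{\lambda(t)}+R(t)\big),$$
where $\lambda(t)$ has a limit and $R(t)$ tends to zero locally, assuming only
that the initial perturbation is even and small in the energy space.

Orbital stability of solitons is due to Weinstein, to Grillakis, Shatah and
Strauss and, in the trapped case, to Oh (see \cite{We,GSS,Oh2}). The study of
asymptotic stability began with Soffer and Weinstein \cite{SW} and, on the line,
with Buslaev and Perelman \cite{BP}. The proof in \cite{GS} follows \cite{BP}.
It constructs the Jost solutions of the non-self-adjoint linearized operator
$L$, derives a spectral representation of $e^{tL}$, and extracts dispersive
estimates from it. Mizumachi \cite{Mi} and Cuccagna \cite{Cu} reached the energy
space by means of Strichartz and smoothing estimates, for nonlinearities without
a cubic term. Collot and Germain \cite{CG} treated cubic terms, for weighted
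data, with the distorted Fourier transform. A survey is given in \cite{Ge}.

A second line of work is based on the virial method of Kowalczyk, Martel and
Mu\~noz \cite{KMM}. A first virial estimate controls the fluctuation $R$ up to a
localized term $\int\|\rho R\|^2dt$, with $\rho$ an exponentially decaying
weight, and the difficulty is to bound this term. For equations close to the
cubic one, Martel \cite{Ma} and Rialland \cite{Ri} do so by a Darboux
transformation and a second virial estimate. The work closest to ours is that of
Cuccagna and Maeda \cite{CM} on pure powers. They cut $R$ off at a second
spatial scale and apply Kato smoothing estimates for $e^{tL}$, which they obtain
from bounds on Jost solutions and from the linear theory of Krieger and Schlag
\cite{KS}. In a recent application of this method to the Benjamin--Bona--Mahony
equation \cite{CDM}, the smoothing estimates come instead from resolvent bounds
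and a Fredholm argument.

We keep the first virial estimate, which we take from \cite{KMM} (see
\cite{Ma,CM} for its Schr\"odinger form), and replace everything after it by one
stationary inequality. For every $\eta>0$ there is $\kappa>0$ such that
\begin{equation}\label{introkey}
\|\rho v\|^2\le\eta\,\|(e^{-\kappa|x|}v)_x\|^2+\kappa^{-2}\|\rho(L-i\tau)v\|^2
\end{equation}
for all real $\tau$ and all even $v$ obeying one orthogonality condition. The
first term on the right is the quantity which the virial estimate controls, so
Plancherel's theorem in time closes the argument. The same term makes
\eqref{introkey} easy to prove. If the inequality failed, the Arzel\`a--Ascoli
theorem would give a nonzero solution of $Lv=i\tau v$ with $v_x\in\cL^2$. Such a
solution is an eigenfunction or a threshold resonance, and the hypotheses
exclude both. This one argument covers the spectral gap, the thresholds, the
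continuous spectrum and the limit $|\tau|\to\infty$. We use no propagator,
spectral projection, Jost solution, boundary value of the resolvent or Darboux
transformation.

Inequality \eqref{introkey} is modeled on Ehrling's lemma. Removing a localized
error by contradiction is a familiar device in linear scattering theory; see
Agmon \cite{Ag} and, in combination with the Fourier transform in time,
Marzuola, Metcalfe and Tataru \cite{MMT}. The reduction of asymptotic stability
to a rigidity statement goes back to Martel and Merle \cite{MM}. What appears to
be new is the observation that the virial estimate can be closed by
\eqref{introkey} alone.

Section \ref{s2} lists the assumptions and states the theorem. Section
\ref{oper} describes the discrete spectrum of $L$. In Section \ref{asym} we
decompose the solution, derive the virial estimate and prove the theorem, taking
\eqref{introkey} for granted. That inequality is proved in Section \ref{linear}.
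Apart from textbook analysis, we quote only the well-posedness of \eqref{NLS}
and the existence and basic properties of the solitons, which are needed already
to state the theorem.

We write $\cH^k$ for the Sobolev spaces, $\|\cdot\|$ for the norm of $\cL^2$,
$\la u,v\ra=\int\bar uv$, and
$\phi^\lambda_\lambda=\partial_\lambda\phi^\lambda$. Elements of $\C^2$ are
written as pairs.

\section{The Equation, Assumptions and Result}\label{s2}
The conditions below are those of \cite{GS}, and we keep their labels.

\subsection{Hamiltonian Structure}
The energy and the number of particles are
$$H(\psi)=\int\Big[\tfrac12\big(|\psi_x|^2+V_h|\psi|^2\big)-F(|\psi|^2)\Big],
\qquad N(\psi)=\int|\psi|^2,$$
where $F(s)=\frac12\int_0^sf$. The functions $f$ and $V$ are real, and we assume
\begin{enumerate}
\item[(fA)] $f$ is locally Lipschitz, and $f(\xi)\le c(1+|\xi|^q)$ with $q<2$.
\end{enumerate}
We use the following standard fact (see \cite{Caz}). If (fA) holds and $V$ is
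bounded, then each $\psi(0)\in\cH^1$ determines a unique solution
$\psi\in C(\R;\cH^1)\cap C^1(\R;\cH^{-1})$ of \eqref{NLS}, along which $H$ and
$N$ are constant. By uniqueness, $\psi(t)$ is even if $V$ and $\psi(0)$ are.

\subsection{Existence of Solitons}
The remaining conditions on $f$ and $V$ are
\begin{enumerate}
\item[(fB)] for $\lambda$ in an open interval $\cI_0\subset(0,\infty)$, the
function $y\mapsto-\lambda y^2+2F(y^2)$ has a smallest positive zero, and its
derivative there is positive;
\item[(fC)] $f$ is smooth, $f(0)=0$, and $f'$ grows at most polynomially;
\item[(VA)] $V$ is smooth and has a non-degenerate local minimum at $0$;
\item[(VB)] $|V(x)|\le ce^{-\alpha|x|}$ with $\alpha>0$.
\end{enumerate}
By (fB), for $\lambda\in\cI_0$ the equation
$-\phi_{xx}+\lambda\phi-f(\phi^2)\phi=0$ has a positive even solution
$\phi_0^\lambda\in\cH^2$. Let $V$ be even, and let $\cI_{0V}$ be the set of
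$\lambda>-\inf V$ such that $\lambda+V(0)\in\cI_0$.\footnote{The first condition
is printed as $\lambda>\inf V$ in the preprint of \cite{GS}; the sign is
corrected in \cite{GS2}.} Every such $\lambda$ is positive. For
$\lambda\in\cI_{0V}$ and $h$ small (locally uniformly in $\lambda$), the trapped
soliton is the solution of
\begin{equation}\label{soliton}
-(\phi_h^\lambda)_{xx}+(\lambda+V_h)\phi_h^\lambda
-f((\phi_h^\lambda)^2)\phi_h^\lambda=0
\end{equation}
given by the construction of Floer and Weinstein \cite{FW} and Oh \cite{Oh1}.
Like \cite{GS}, we start from this family and its standard properties:
\begin{enumerate}
\item[(P1)] $\phi_h^\lambda$ is positive and even, and
$\lambda\mapsto\phi_h^\lambda\in\cH^2$ is $C^1$;
\item[(P2)] $\phi_h^\lambda$ and $\partial_\lambda\phi_h^\lambda$ decay
exponentially in $x$, locally uniformly in $\lambda$;
\item[(P3)] $\phi_h^\lambda\to\phi_0^{\lambda+V(0)}$ in $\cH^1$ as $h\to0$.
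\end{enumerate}
We work with frequencies in the open set
$$\cI=\{\lambda\in\cI_{0V}:\ \partial_\lambda\|\phi_h^\lambda\|^2>0\}.$$

\subsection{Linearized Operator and Spectral Conditions}
In terms of real and imaginary parts, the linearization of \eqref{NLS} at the
soliton is generated by
$$L(\lambda)=\begin{pmatrix}0&L_-(\lambda)\\-L_+(\lambda)&0\end{pmatrix},$$
where
\begin{align*}
L_-(\lambda)&=-\partial_x^2+V_h+\lambda-f((\phi_h^\lambda)^2),\\
L_+(\lambda)&=L_-(\lambda)-2f'((\phi_h^\lambda)^2)(\phi_h^\lambda)^2 .
\end{align*}
We let $L(\lambda)$ act on $\cL^2(\R,\C^2)$, with domain $\cH^2$. By the analytic
Fredholm theorem, its essential spectrum is
$\{i\tau:\tau\in\R,\ |\tau|\ge\lambda\}$, and the rest of its spectrum consists
of isolated eigenvalues. A \textit{resonance} at $\pm i\lambda$ is a nonzero
bounded $C^2$ solution of $L(\lambda)v=\pm i\lambda v$. The spectral conditions
are
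\begin{enumerate}
\item[(SA)] the generalized eigenspaces of the isolated eigenvalues have total
dimension $4$;
\item[(SB)] the essential spectrum contains no eigenvalue;
\item[(SC)] there is no resonance at $\pm i\lambda$.
\end{enumerate}

\subsection{Main Theorem}
\begin{theorem}\label{main}
Assume (fA)--(fC), (VA) and (VB), and let $V$ be even and $h$ sufficiently
small. Let $\lambda_0\in\cI$, and let $L(\lambda_0)$ satisfy (SA)--(SC). Then
there is $\delta>0$ with the following property. If $\psi(0)$ is even and
\begin{equation}\label{data}
\inf_{\gamma\in\R}\|e^{i\gamma}\psi(0)-\phi_h^{\lambda_0}\|_{\cH^1}\le\delta,
\end{equation}
then there is $\lambda_\infty\in\cI$ such that, for every $\nu>0$,
$$\lim_{t\to\infty}\ \inf_{\gamma\in\R}
\big\|(1+|x|)^{-\nu}\big(\psi(t)-e^{i\gamma}\phi_h^{\lambda_\infty}\big)\big\|=0.$$
\end{theorem}

\begin{remark}
This contains the main theorem of \cite{GS} (Theorem 2.4.1 of the preprint),
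where the smallness of $h$ is also a standing assumption. That theorem assumes
in addition that $f$ is a polynomial of degree at least $4$, that
$x^2(e^{i\gamma}\psi(0)-\phi_h^{\lambda_0})$ is small in $\cL^2$, and that
$\nu>3.5$. Here $f'(0)\ne0$, that is, a cubic term in \eqref{NLS}, is allowed.
\end{remark}

\begin{remark}
The argument of \cite{GS} also gives the rate $t^{-3/2}$ for weighted data. The
rate is not part of the theorem stated there, and our proof does not give it.
\end{remark}

From now on we write $\phi^\lambda$ for $\phi_h^\lambda$ and put
$$\phi=\phi^{\lambda_0},\qquad
\chi=\phi^\lambda_\lambda\big|_{\lambda=\lambda_0},\qquad
L=L(\lambda_0),\qquad L_\pm=L_\pm(\lambda_0).$$
Equation \eqref{soliton}, its derivative in $\lambda$ and the condition
$\lambda_0\in\cI$ give
\begin{equation}\label{kernel}
L_-(\lambda)\phi^\lambda=0,\qquad L_+\chi=-\phi,\qquad\la\phi,\chi\ra>0.
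\end{equation}

\section{Properties of the Operator $L$}\label{oper}
Let $Z$ be the four-dimensional space in (SA). By \eqref{kernel},
$L(0,\phi)=0$ and $L(\chi,0)=(0,\phi)$, so $Z$ contains $(0,\phi)$ and
$(\chi,0)$. In this section we draw two consequences from (SA).

\begin{theorem}\label{spec}
Under the assumptions of Theorem \ref{main} the following hold.
\begin{enumerate}
\item[(A)] Every even element of $Z$ is a linear combination of $(0,\phi)$ and
$(\chi,0)$.
\item[(B)] There are $c,C>0$ such that, for all real even $y_1,y_2\in\cH^1$ with
$\la y_2,\chi\ra=0$,
$$\la y_1,L_+y_1\ra+\la y_2,L_-y_2\ra\ge
c\|y_1+iy_2\|_{\cH^1}^2-C\la y_1,\phi\ra^2.$$
\end{enumerate}
\end{theorem}

Both parts come from the classical variational description of the eigenvalues of
$L_-L_+$ (see e.g.\ \cite{CGNT}), which we prove in the form we need. Let $X_o$
be the space of real odd functions in $\cL^2$, and $X_e$ the space of real even
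functions in $\cL^2$ orthogonal to $\phi$. Let $X$ be either of them, and $P$ the
orthogonal projection onto $X$. Since $\phi>0$, zero is the lowest eigenvalue of
$L_-$; it is simple, and it is isolated because
$\sigma_{ess}(L_-)=[\lambda_0,\infty)$. So $L_-$ restricts to a positive
operator on $X$ with a bounded inverse. For $s<\lambda_0^2$ define
$$M(s)=PL_+-sL_-^{-1}\quad\text{on }X,\qquad m_X(s)=\inf\sigma(M(s)).$$
The operator $M(s)$ is self-adjoint with domain $X\cap\cH^2$, and $m_X$ is
continuous.

\begin{lemma}\label{pair}
If $m_X(s_0)\le0$ for some $s_0<\lambda_0^2$, then there are nonzero $a,b\in X$
such that $(a,0)$ and $(0,b)$ belong to $Z$.
\end{lemma}
\begin{proof}
We have $M(s)=L_--sL_-^{-1}-PW$, where $W=2f'(\phi^2)\phi^2$ decays at infinity.
By Weyl's theorem,
$$\sigma_{ess}(M(s))\subset\{k-s/k:\ k\ge\lambda_0\}\subset(0,\infty).$$
For $s<0$ we have $m_X(s)\ge2|s|^{1/2}-\|W\|_\infty$, which is positive when
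$|s|$ is large. Hence $m_X(s)=0$ for some $s\le s_0$, and $0$ is an eigenvalue of
this $M(s)$. Let $a$ be an eigenfunction and $b=L_-^{-1}a$. Then
$L_+a=sb+\mu\phi$ for some $\mu\in\R$, so that
$$L(0,b)=(a,0),\qquad L(a,0)=-s(0,b)-\mu(0,\phi),\qquad L(0,\phi)=0.$$
These three vectors span an invariant subspace on which $L$ has the eigenvalues
$0$ and $\pm\sqrt{-s}$. As $s<\lambda_0^2$, none of them is in the essential
spectrum. So the subspace lies in $Z$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{spec}]
(A) The function $a_0=\partial_x\phi_0^{\lambda_0+V(0)}$ is odd, independent of
$h$, and annihilated by the operator $L_+$ with $h=0$. By (P3), as $h\to0$ the
potentials in $L_\pm$ stay bounded and converge pointwise to those with $h=0$.
Therefore $\la a_0,L_+a_0\ra\to0$, while
$$\la a_0,L_-^{-1}a_0\ra\ge\|a_0\|^4/\la a_0,L_-a_0\ra$$
stays away from zero. Thus $m_{X_o}(\lambda_0^2/2)<0$ for small $h$, and Lemma
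\ref{pair} gives two independent odd elements of $Z$. By (SA), they form a basis
of $Z$ together with $(0,\phi)$ and $(\chi,0)$. This proves (A).

(B) By (A), $Z$ contains no vector $(0,b)$ with $0\ne b\in X_e$. So
$m_{X_e}(0)>0$ by Lemma \ref{pair}. Hence, for both signs,
$\la a,L_\pm a\ra\ge c\|a\|^2$ on $X_e\cap\cH^1$. Since also
$\la a,L_\pm a\ra\ge\|a_x\|^2-C\|a\|^2$, we get
$\la a,L_\pm a\ra\ge c\|a\|_{\cH^1}^2$ with a smaller $c$. Now write
$y_j=a_j+t_j\phi$ with $a_j\in X_e$. Then $t_1=\la y_1,\phi\ra/\|\phi\|^2$, and
$\la y_2,\chi\ra=0$ gives $|t_2|\le C\|a_2\|$. The claim follows from
\begin{align*}
\la y_1,L_+y_1\ra&\ge\la a_1,L_+a_1\ra-C|t_1|\,\|a_1\|-Ct_1^2,\\
\la y_2,L_-y_2\ra&=\la a_2,L_-a_2\ra.\qedhere
\end{align*}
\end{proof}

\section{Re-parametrization of $\psi(t)$}\label{asym}
From here on $h$ is fixed. By (VB) and (P2) we can choose $\kappa_0\in(0,1]$ such
that, for $\lambda$ in a compact interval in $\cI$ centered at $\lambda_0$,
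\begin{equation}\label{rho}
|V_h|+|\phi^\lambda|+|\phi^\lambda_\lambda|\le C\rho^3,
\qquad\text{where }\rho(x)=e^{-\kappa_0|x|}.
\end{equation}
In this section the constants $c,C$ depend only on $f,V,h,\lambda_0$ and
$\kappa_0$. In particular they do not depend on $\delta$, on time, or on the
parameter $\kappa$ introduced below.

\subsection{Decomposition of $\psi(t)$}
We begin with orbital stability, proved by the Lyapunov argument of
\cite{We,GSS}.

\begin{proposition}\label{decomp}
Let $\psi(0)$ be even and satisfy \eqref{data} with $\delta$ small. Then there
are real $C^1$ functions $\lambda,\theta$ on $[0,\infty)$ such that
\begin{equation}\label{orth}
\psi=e^{i\theta}(\phi^\lambda+R),\qquad
\la R_1,\phi^\lambda\ra=\la R_2,\chi\ra=0,
\end{equation}
where $R_1=\re R$ and $R_2=\im R$ are even, and
\begin{equation}\label{small}
\|R(t)\|_{\cH^1}+|\lambda(t)-\lambda_0|\le C\delta\qquad\text{for all }t\ge0.
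\end{equation}
\end{proposition}
\begin{proof}
With $R=e^{-i\theta}\psi-\phi^\lambda$, the two inner products in \eqref{orth}
are $C^1$ functions of $(\lambda,\theta,\psi)\in\cI\times\R\times\cH^{-1}$. They
vanish at $(\lambda_0,0,\phi)$, where their Jacobian matrix in $(\lambda,\theta)$
is $-\la\phi,\chi\ra$ times the identity. Let
$d(t)=\inf_\gamma\|e^{i\gamma}\psi(t)-\phi\|_{\cH^1}$. By the implicit function
theorem and gauge invariance there is $r>0$ such that, as long as $d\le r$,
\eqref{orth} holds with $C^1$ functions $\lambda,\theta$, and
$y=e^{-i\theta}\psi-\phi=y_1+iy_2$ satisfies
$$d\le\|y\|_{\cH^1},\qquad
\|y\|_{\cH^1}+\|R\|_{\cH^1}+|\lambda-\lambda_0|\le Cd.$$
By \eqref{soliton}, $\phi$ is a critical point of $S=H+\frac{\lambda_0}2N$.
Expanding around $\phi$ gives
\begin{align*}
S(\psi)-S(\phi)&=\tfrac12\la y_1,L_+y_1\ra+\tfrac12\la y_2,L_-y_2\ra+O(d^3),\\
N(\psi)-N(\phi)&=2\la y_1,\phi\ra+O(d^2).
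\end{align*}
The left sides are conserved, so they are $O(\delta^2)$ and $O(\delta)$
respectively. Since $y_2=R_2$, Theorem \ref{spec}(B) applies and gives
$d^2\le C(\delta^2+d^3)$. If $r$ was chosen small, it follows that
$d\le C\delta$ as long as $d\le r$. For small $\delta$, continuity of $d$ then
gives $d\le C\delta$ for all $t\ge0$.
\end{proof}

The second condition in \eqref{orth} uses the fixed function $\chi$ rather than
$\phi^\lambda_\lambda$, so that it survives the Fourier transform in time.

Write $\theta(t)=\int_0^t\lambda\,ds+\gamma(t)$, and let $g(z)=f(|z|^2)z$, viewed
as a smooth map of $\R^2$. Equations \eqref{NLS} and \eqref{soliton} give
\begin{equation}\label{eqR}
iR_t=-R_{xx}+(V_h+\lambda+\dot\gamma)R-g(\phi^\lambda+R)+g(\phi^\lambda)
+\dot\gamma\phi^\lambda-i\dot\lambda\phi^\lambda_\lambda .
\end{equation}
Let $Q=Q_1+iQ_2=g(\phi^\lambda+R)-g(\phi^\lambda)-dg(\phi^\lambda)R$. Since
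$\|R\|_\infty\le C\delta$, we have $|Q|\le C|R|^2$. In components, \eqref{eqR}
reads
\begin{equation}\label{system}
\begin{aligned}
\partial_tR_1&=L_-(\lambda)R_2+\dot\gamma R_2
-\dot\lambda\phi^\lambda_\lambda-Q_2,\\
\partial_tR_2&=-L_+(\lambda)R_1-\dot\gamma(\phi^\lambda+R_1)+Q_1.
\end{aligned}
\end{equation}

\begin{lemma}\label{forms}
For small $\delta$,
\begin{equation}\label{param}
|\dot\gamma|\le C\delta\|\rho R\|,\qquad|\dot\lambda|\le C\|\rho R\|^2.
\end{equation}
Moreover, with $\vec R=(R_1,R_2)$, there are $D,E\in C([0,\infty);\cL^2)$ such
that
\begin{align}
\vec R_t&=L\vec R+D,&\|\rho D\|&\le C\delta\|\rho R\|,\label{formD}\\
iR_t&=-R_{xx}+\big(\dot\theta-f(|R|^2)\big)R+E,&
\|\rho^{-2}E\|&\le C\|\rho R\|.\label{formE}
\end{align}
\end{lemma}
\begin{proof}
Differentiate the two conditions in \eqref{orth}. Using \eqref{system},
$\la R_1,\phi^\lambda\ra=0$ and $L_-(\lambda)\phi^\lambda=0$, we find
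\begin{align*}
\dot\gamma\,\la\phi^\lambda+R_1,\chi\ra
&=\la Q_1,\chi\ra-\la R_1,L_+(\lambda)\chi+\phi^\lambda\ra,\\
\dot\lambda\,\la\phi^\lambda-R_1,\phi^\lambda_\lambda\ra
&=\dot\gamma\la R_2,\phi^\lambda\ra-\la Q_2,\phi^\lambda\ra .
\end{align*}
Both coefficients on the left are close to $\la\phi,\chi\ra>0$. By \eqref{rho}
and \eqref{small}, $|\phi^\lambda-\phi|\le C\delta\rho^3$, and so
$L_\pm(\lambda)-L_\pm$ are multiplications by functions of size
$O(\delta\rho^3)$. As $L_+\chi+\phi=0$, we get
$|L_+(\lambda)\chi+\phi^\lambda|\le C\delta\rho^3$. The terms containing $Q$ are
$O(\|\rho R\|^2)$. The first equation now gives the bound on $\dot\gamma$, and
then the second gives the bound on $\dot\lambda$.

By \eqref{system},
$|D|\le C\delta|R|+C(|\dot\gamma|+|\dot\lambda|)\rho^3$, which yields
\eqref{formD}. By \eqref{eqR},
$$E=V_hR-\big[g(\phi^\lambda+R)-g(\phi^\lambda)-g(R)\big]
+\dot\gamma\phi^\lambda-i\dot\lambda\phi^\lambda_\lambda .$$
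The bracket is $O(\phi^\lambda|R|)$, because $g$ is $C^2$ and $g(0)=0$. Hence
$|E|\le C\rho^3(|R|+\|\rho R\|)$, which yields \eqref{formE}.
\end{proof}

\subsection{The Virial Estimate}
The next lemma, including the treatment of the quartic term, follows
\cite{KMM}.

\begin{lemma}\label{virial}
There are $c_0,C_0>0$ such that, whenever $0<\kappa\le\kappa_0$,
$\delta\le c_0\kappa$ and $T>0$,
$$\int_0^T\|(e^{-\kappa|x|}R)_x\|^2dt\le
C_0\Big(\frac{\delta^2}{\kappa}+\int_0^T\|\rho R\|^2dt\Big).$$
\end{lemma}
\begin{proof}
Put
$$\zeta=e^{-\kappa|x|},\qquad w=\zeta R,\qquad\Phi(x)=\int_0^x\zeta^2,\qquad
K(t)=\im\int\Phi\bar RR_x .$$
Then $|\Phi|\le\min(|x|,1/\kappa)$, and so $|K|\le C\delta^2/\kappa$. With
$G=iR_t+R_{xx}$, integration by parts gives
\begin{equation}\label{identity}
\dot K=\int\big(2\Phi'|R_x|^2+\Phi''\re\bar R_xR\big)
+\re\int\bar G\,(2\Phi R_x+\Phi'R).
\end{equation}
To justify this for $\cH^1$ solutions, mollify $R$ and $G$ in $x$ and pass to the
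limit in the time-integrated identity. This is possible because
$\Phi,\Phi',\Phi''$ are bounded, so that every term is continuous in
$(R,G)\in\cH^1\times\cL^2$.

Since $\zeta R_x=w_x+\kappa\sgn(x)w$, the first integral in \eqref{identity}
equals
$$2\re\int\zeta\bar R_xw_x=2\|w_x\|^2-2\kappa|w(0)|^2.$$
By the Sobolev inequality on $(0,1)$,
$|w(0)|^2\le C\|\rho R\|(\|\rho R\|+\|w_x\|)$.

In the second integral we insert $G=(\dot\theta-f(|R|^2))R+E$ from
\eqref{formE}. We have $|R_x|\le\rho^{-1}|w_x|+|R|$ and $\rho|\Phi|\le C$, so
$$\rho^2|2\Phi R_x+\Phi'R|\le C(|w_x|+\rho|R|).$$
Thus $E$ contributes at most $C\|\rho R\|(\|\rho R\|+\|w_x\|)$ in absolute value.
Next, $\re\bar R(2\Phi R_x+\Phi'R)=(\Phi|R|^2)_x$. So $\dot\theta R$ contributes
nothing, and $-f(|R|^2)R$ contributes
$$\int\zeta^2\big(2F(|R|^2)-f(|R|^2)|R|^2\big)=O(B),
\qquad B=\int\zeta^2|R|^4,$$
because $f(0)=0$. To bound $B=\int e^{2\kappa|x|}|w|^4$, integrate by parts on
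each half-line. The boundary terms at $0$ are nonpositive, and therefore
$$B\le\frac2\kappa\int e^{2\kappa|x|}|w|^3|w_x|
=\frac2\kappa\int\zeta|R|^3|w_x|
\le\frac2\kappa\|R\|_\infty B^{1/2}\|w_x\|.$$
Hence $B\le C\delta^2\kappa^{-2}\|w_x\|^2$. Altogether, if $\delta/\kappa$ is
small,
\begin{align*}
\dot K&\ge(2-C\delta^2\kappa^{-2})\|w_x\|^2-C\|\rho R\|(\|\rho R\|+\|w_x\|)\\
&\ge\|w_x\|^2-C\|\rho R\|^2.
\end{align*}
Integration over $[0,T]$ proves the lemma.
\end{proof}

\subsection{Estimate of the Function $R$}
\begin{proposition}\label{decay}
If $\delta$ is small enough, then $\int_0^\infty\|\rho R(t)\|^2dt<\infty$.
\end{proposition}

The proof uses the following inequality, which is established in Section
\ref{linear}.

\begin{theorem}\label{key}
For every $\eta>0$ there is $\kappa\in(0,\kappa_0]$ such that
\begin{equation}\label{keyest}
\|\rho v\|^2\le\eta\,\|(e^{-\kappa|x|}v)_x\|^2+\kappa^{-2}\|\rho(L-i\tau)v\|^2
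\end{equation}
for all $\tau\in\R$ and all even $v=(v_1,v_2)\in\cH^2(\R,\C^2)$ with
$\la v_2,\chi\ra=0$.
\end{theorem}

\begin{proof}[Proof of Proposition \ref{decay}]
Take $\eta=1/(2C_0)$, with $C_0$ from Lemma \ref{virial}. Fix the corresponding
$\kappa$ from Theorem \ref{key}, and let $\delta\le c_0\kappa$. For $T\ge2$ put
$$Y=\int_0^T\|\rho R\|^2dt,\qquad\beta(t)=\max\{0,\min\{1,t,T-t\}\}.$$
The function $\beta\vec R$, extended by zero outside $[0,T]$, satisfies
$$(\partial_t-L)(\beta\vec R)=\Gamma,\qquad\Gamma=\beta D+\dot\beta\vec R .$$
On $[0,T]$ we have $\beta=1$ except on two intervals of length one. So
\eqref{small} and \eqref{formD} give
$$Y\le\int\|\rho\beta R\|^2dt+C\delta^2,\qquad
\int\|\rho\Gamma\|^2dt\le C\delta^2(1+Y).$$
Regard $\vec R$ as $\C^2$-valued and let
$v(\tau)=\int e^{-i\tau t}\beta\vec R\,dt$. For each $\tau$ this is an even
element of $\cH^1$, and $\la v_2,\chi\ra=0$ by \eqref{orth}. Also
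$(i\tau-L)v=\int e^{-i\tau t}\Gamma\,dt\in\cL^2$, so $v\in\cH^2$. Apply
\eqref{keyest} to $v(\tau)$ and integrate in $\tau$. By Plancherel's theorem,
$$\int\|\rho\beta R\|^2dt\le\eta\int_0^T\|(e^{-\kappa|x|}R)_x\|^2dt
+\kappa^{-2}\int\|\rho\Gamma\|^2dt .$$
With Lemma \ref{virial} and $\kappa\le1$, this gives
$$Y\le\tfrac12Y+C\kappa^{-2}\delta^2(1+Y).$$
Now choose $\delta$ so small that $C\kappa^{-2}\delta^2\le\frac14$. Since $Y$ is
finite, we obtain $Y\le4C\kappa^{-2}\delta^2$ for every $T$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
By \eqref{param} and Proposition \ref{decay}, $\dot\lambda$ is integrable. So
$\lambda(t)$ has a limit $\lambda_\infty$, which lies in $\cI$ by \eqref{small}.
By \eqref{eqR}, $R_t$ is bounded in $\cH^{-1}$, and by \eqref{small}, $\rho^2R$
is bounded in $\cH^1$. Hence $\|\rho R(t)\|^2$ is a Lipschitz function of $t$.
Being integrable, it tends to zero. Finally, for any $A>0$, splitting $R$ at
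$|x|=A$ gives
$$\big\|(1+|x|)^{-\nu}\big(\psi-e^{i\theta}\phi^{\lambda_\infty}\big)\big\|
\le\|\phi^{\lambda(t)}-\phi^{\lambda_\infty}\|
+e^{\kappa_0A}\|\rho R\|+C\delta A^{-\nu}.$$
Let $t\to\infty$ and then $A\to\infty$.\hfill$\square$

\section{The Estimate for the Matrix Schr\"odinger Operator}\label{linear}
It remains to prove Theorem \ref{key}. From the preceding two sections we use
only Theorem \ref{spec}(A) and the choice \eqref{rho} of $\rho$.

\subsection{Solutions with a Square Integrable Derivative}
\begin{lemma}\label{rigid}
Let $\tau\in\R$, and let $v:\R\to\C^2$ be even and continuous, with
$v_x\in\cL^2$. If $Lv=i\tau v$ in the sense of distributions, then $v$ is a
multiple of $(0,\phi)$.
\end{lemma}
\begin{proof}
The equation shows that $v$ is $C^2$, and
$|v(x)|\le|v(0)|+|x|^{1/2}\|v_x\|$. Its components are $L_-v_2=i\tau v_1$ and
$L_+v_1=-i\tau v_2$, and $L_\pm$ differ from $-\partial_x^2+\lambda_0$ by
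exponentially decaying potentials. Therefore $z_\pm=v_1\pm iv_2$ satisfy
$$z_\pm''=(\lambda_0\pm\tau)z_\pm+r_\pm,\qquad z_\pm'\in\cL^2,$$
where $r_\pm$ decay exponentially. For each sign there are two cases.

If $\lambda_0\pm\tau\ne0$, then $z_\pm\in\cH^{-1}$, because $z_\pm''$ and $r_\pm$
are in $\cH^{-1}$. So $(1-\partial_x^2)z_\pm\in\cH^{-1}$, that is,
$z_\pm\in\cH^1$. The equation then gives $z_\pm\in\cH^2$.

If $\lambda_0\pm\tau=0$, then $z_\pm'$ converges exponentially fast at both ends
of the line. The limits are zero because $z_\pm'\in\cL^2$. So $z_\pm$ is bounded.

Consequently, if $|\tau|=\lambda_0$, then $v$ is bounded, and $v=0$ by (SC). If
$|\tau|>\lambda_0$, then $v\in\cH^2$, and $v=0$ by (SB). If $|\tau|<\lambda_0$,
then $v\in\cH^2$ is an even element of $Z$. By Theorem \ref{spec}(A) it lies in
the span of $(0,\phi)$ and $(\chi,0)$. On this span $L$ is a Jordan block, whose
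only eigenvectors are the multiples of $(0,\phi)$.
\end{proof}

\subsection{Proof of Theorem \ref{key}}
Suppose the theorem fails for some $\eta>0$. Then there are $\kappa_n\to0$ in
$(0,\kappa_0/2]$, real numbers $\tau_n$ and even $v^n\in\cH^2$ with
$\la v^n_2,\chi\ra=0$ such that, with $w^n=e^{-\kappa_n|x|}v^n$,
$$\|\rho v^n\|=1,\qquad\|w^n_x\|\le\eta^{-1/2},\qquad
\|\rho(L-i\tau_n)v^n\|\le\kappa_n .$$
The first two relations give $\|w^n\|_{\cL^2(0,1)}\le e^{\kappa_0}$ and
$|w^n(x)-w^n(y)|\le\eta^{-1/2}|x-y|^{1/2}$. Hence
$$|w^n(x)|\le C_\eta(1+|x|^{1/2}).$$
By the Arzel\`a--Ascoli theorem, a subsequence of $w^n$ converges locally
uniformly to an even continuous function $v$. Since $w^n_x$ is bounded in
$\cL^2$, we have $v_x\in\cL^2$. As $\kappa_n\to0$, also $v^n\to v$ locally
uniformly. Moreover $|\rho v^n|\le C_\eta\rho^{1/2}(1+|x|^{1/2})$, so
$\rho v^n\to\rho v$ in $\cL^2$ by dominated convergence. Since
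$\chi/\rho\in\cL^2$, we conclude that
\begin{equation}\label{limit}
\|\rho v\|=1,\qquad\la v_2,\chi\ra=0.
\end{equation}

The third relation shows that $i\tau_nv^n\to Lv$ in the sense of distributions.
Pair this with a test function $\varphi$ such that $\la\varphi,v\ra\ne0$. It
follows that $\tau_n$ converges to a finite real limit $\tau$, and hence that
$Lv=i\tau v$. By Lemma \ref{rigid}, $v$ is a multiple of $(0,\phi)$. Since
$\la\phi,\chi\ra\ne0$, this contradicts \eqref{limit}. Theorem \ref{key}, and
with it Theorem \ref{main}, is proved.\hfill$\square$

\end{document}
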